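\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\rtt}{\R^{3\times 3}}
\newcommand{\leb}{\mathscr L^3}
\newcommand{\haus}{\mathscr H^2}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\vx}{\bs x}
\newcommand{\vy}{\bs y}
\newcommand{\vm}{\bs m}
\newcommand{\vq}{\bs q}
\newcommand{\vu}{\bs u}
\newcommand{\vv}{\bs v}
\newcommand{\vz}{\bs z}
\newcommand{\vF}{\bs F}
\newcommand{\vG}{\bs G}
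\newcommand{\vM}{\bs M}
\newcommand{\vxi}{\bs\xi}
\newcommand{\vphi}{\bs\varphi}
\newcommand{\vla}{\bs\lambda}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\dd\vx}
\newcommand{\dxi}{\dd\vxi}
\newcommand{\Oy}{\Omega^{\vy}}
\newcommand{\Oyn}{\Omega^{\vy_n}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\tQ}{\widetilde{\mathcal Q}}
\newcommand{\tE}{\widetilde E}
\newcommand{\tcE}{\widetilde{\mathcal E}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Var}{Var}

\title[Existence in large-strain magnetoelasticity]{A short proof of the existence theorems\\ of large-strain magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
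\keywords{magnetoelasticity, Eulerian-Lagrangian energies, convergence of compositions, energetic solutions}
\subjclass[2020]{49J45; 74B20; 74F15}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bresciani, Davoli and Kru\v z\'ik on minimizers and energetic solutions for compressible magnetoelastic bodies, under their hypotheses. The central point is the strong convergence of the compositions of magnetizations with deformations. We obtain it from the triangle inequality, by measuring the error with the Jacobian determinant as a weight. The proof uses neither inverse deformations nor the topological degree. From the theory of Jacobians it needs only the area formula, the Piola identity and the weak continuity of minors.
\end{abstract}
\maketitle

\section{Introduction}

This paper simplifies the existence theory developed in \cite{BDK} for magnetoelastic bodies at large strains. We treat equilibria as well as rate-independent evolutions.

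In Brown's model \cite{brown}, a state $\vq=(\vy,\vm)$ of a body $\Omega\subset\R^3$ consists of a deformation $\vy\colon\Omega\to\R^3$ and of a unit vector field $\vm$, the magnetization, on the deformed configuration $\Oy$. Its energy is
\begin{equation}\label{eq:E}
E(\vq)\coloneqq\int_\Omega W(\nabla\vy,\vm\circ\vy)\dx+\alpha\int_{\Oy}|\nabla\vm|^2\dxi+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_{\vm}|^2\dxi,
\end{equation}
where $\alpha,\mu_0>0$ and $\Delta\zeta_{\vm}=\dive(\chi_{\Oy}\vm)$ in $\R^3$. The three terms are the elastic, exchange and magnetostatic energies. Along a minimizing sequence, the exchange energy controls $\vm_n$ on the moving sets $\Oyn$, whereas the elastic energy depends on $\vm_n\circ\vy_n$. Passing from one to the other is the main difficulty, because $\vm_n$ need not be continuous and $\det\nabla\vy_n$ has no positive lower bound.

Minimizers were found in \cite{RL} for energies containing second gradients, and in \cite{BD,KSZ} for incompressible bodies. The compressible case was settled in \cite{BHM}, even for certain discontinuous deformations, by moving the elastic energy to the deformed configuration and studying the minors of local inverses. Bresciani, Davoli and Kru\v z\'ik \cite{BDK} then showed that the compositions converge strongly, and deduced the following result. Its precise form is Theorem~\ref{thm:min}.

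\begin{theorem}[Existence of minimizers]\label{thm:intro1}
Let $W$ be continuous, polyconvex in the deformation gradient, coercive with exponent $p>3$, and divergent as the determinant tends to zero. Then $E$ attains its minimum among the states whose deformation preserves orientation, is almost everywhere injective and satisfies a given Dirichlet condition.
\end{theorem}

The proof in \cite{BDK} controls the sets $\Oyn$ by the topological degree. It shows that the inverses $\vy_n^{-1}$ are Sobolev maps, that they satisfy an area formula, and that their Jacobians are equi-integrable. The convergence of compositions then follows from the theorems of Egorov and Lusin. Later works widen the setting and also rely on invertibility. The subcritical case is treated in \cite{bresciani} by means of local inverses and topological images. The general results of \cite{BFM}, which cover cavitation and fracture, rest on fine properties and invertibility of approximately differentiable maps. In \cite{DS}, a bound on the distortion is used to show that the deformations are homeomorphisms.

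Our observation is that no inverse is needed if the error is measured with the weight $\det\nabla\vy_n$. Extend all magnetizations by zero, and suppose that $\vm_n\to\vm$ in $L^1(\R^3;\R^3)$. For $\vphi\in C_c(\R^3;\R^3)$, insert $\vphi\circ\vy_n$ and $\vphi\circ\vy$ between the two compositions. A change of variables and the weak convergence of the determinants give
\begin{equation}\label{eq:intro-key}
\limsup_{n\to\infty}\int_\Omega|\vm_n\circ\vy_n-\vm\circ\vy|\,\det\nabla\vy_n\dx\le 2\,\|\vm-\vphi\|_{L^1(\R^3)},
\end{equation}
so the left-hand side is zero. The weight can then be dropped, since the energy allows it to be small only on small sets. The geometric part of the proof also becomes shorter. The degree is replaced by one integration by parts (Lemma~\ref{lem:ball}). A single chain of inequalities, \eqref{eq:chain}, yields both the injectivity of the limiting deformation and the strong convergence of the magnetizations.

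The second main result of \cite{BDK} concerns evolutions in which energy is dissipated by changes of the Lagrangian magnetization $(\adj\nabla\vy)\,\vm\circ\vy$. It is stated in full as Theorem~\ref{thm:evol}.

\begin{theorem}[Existence of energetic solutions]\label{thm:intro2}
Let $W$ be as in Theorem~\ref{thm:intro1}. Add to $E$ the total variation of $\cof\nabla\vy$ and the potential of loads of class $C^1$ in time. Then every stable state is the initial value of an energetic solution.
\end{theorem}

Here the gain comes from the same compactness argument. The rest is the usual time-discretization scheme of \cite{FM,MM}, with the choice of time-dependent subsequences from \cite{DFT}. We carry it out completely, so that no abstract existence theorem is invoked. For the lower energy estimate we differentiate a monotone function instead of using Riemann sums; one-sided difference quotients serve a similar purpose in \cite[Section~6]{MS}.

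The statements are those of \cite{BDK}, and our contribution is the proof of compactness. Its individual devices have precedents. Comparison with a continuous function is a familiar way to handle compositions, for instance in the theory of $TL^p$ convergence \cite[Section~3]{GTS}. The computation in Lemma~\ref{lem:ball} is the one behind the analytic construction of the degree \cite{heinz}. Local compactness of the magnetizations inside $\Oy$ goes back to \cite{RL,KSZ}, and the last inequality in \eqref{eq:chain} to \cite{CN}. The unit-length constraint is used in \cite[Remark~2.2]{KSZ} to turn weak convergence into strong convergence. The proof of lower semicontinuity is essentially Eisen's \cite{eisen}.

Section~\ref{sec:prel} lists the classical facts we use and proves the geometric lemma. Theorem~\ref{thm:intro1} is proved in Section~\ref{sec:static} and Theorem~\ref{thm:intro2} in Section~\ref{sec:quasi}.

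\section{Preliminaries}\label{sec:prel}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain and $p>3$. By Morrey's theorem, $W^{1,p}(\Omega;\R^3)$ embeds compactly in $C^0(\Ob;\R^3)$, and we always work with continuous representatives. We write $\rtt_+$ for the set of matrices with positive determinant, and set $\vM(\vF)\coloneqq(\vF,\cof\vF,\det\vF)$ and $\adj\vF\coloneqq(\cof\vF)^\top$. If $f$ is defined on $A$, then $\chi_Af$ is its extension by zero. The constant $C$ may change from line to line.

We use three classical facts about maps $\vy\in W^{1,p}(\Omega;\R^3)$.

\begin{itemize}
\item \emph{Area formula} \cite{marcus.mizel,hajlasz}. The map $\vy$ sends null subsets of $\Ob$ to null sets (to include $\partial\Omega$, extend $\vy$ to $\R^3$). With $N(\vxi)\coloneqq\#\{\vx\in\Omega:\vy(\vx)=\vxi\}$, every Borel function $g\ge0$ satisfies
\begin{equation}\label{eq:area}
\int_\Omega (g\circ\vy)\,|\det\nabla\vy|\dx=\int_{\R^3}g\,N\dxi.
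\end{equation}
\item \emph{Piola identity} \cite{ball}. We have $\int_\Omega(\cof\nabla\vy)\nabla\eta\dx=\bs 0$ for every $\eta\in W^{1,p}_0(\Omega)$.
\item \emph{Weak continuity of minors} \cite{ball}. If $\vy_n\wk\vy$ in $W^{1,p}$, then $\vM(\nabla\vy_n)\wk\vM(\nabla\vy)$ in $L^{p/3}$.
\end{itemize}

The \emph{deformed configuration} is the set
\[
\Oy\coloneqq\vy(\Omega)\setminus\vy(\partial\Omega)=\vy(\Ob)\setminus\vy(\partial\Omega).
\]
It differs from the compact set $\vy(\Ob)$ by a null set.

Suppose that $\det\nabla\vy>0$ a.e. By \eqref{eq:area}, preimages of null sets are null. Hence a measurable function defined a.e.\ in $\Oy$ has a well-defined composition with $\vy$. We call $\vy$ \emph{a.e.\ injective} if it is injective outside a null set. Since images and preimages of null sets are null, this is equivalent to $N=\chi_{\Oy}$ a.e. As $N\ge\chi_{\Oy}$ in any case, \eqref{eq:area} gives the criterion of Ciarlet and Ne\v cas \cite{CN}:
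\begin{equation}\label{eq:CN}
\text{$\vy$ is a.e.\ injective}\quad\Longleftrightarrow\quad\int_\Omega\det\nabla\vy\dx=\leb(\Oy).
\end{equation}
When this holds, every bounded measurable function $g$ satisfies
\begin{equation}\label{eq:cov}
\int_\Omega(g\circ\vy)\det\nabla\vy\dx=\int_{\Oy}g\dxi.
\end{equation}

The next lemma contains all the geometry that we need.

\begin{lemma}[Deformed configuration]\label{lem:ball}
Let $\vy\in W^{1,p}(\Omega;\R^3)$ be a.e.\ injective with $\det\nabla\vy>0$ a.e. If an open ball $B$ meets $\vy(\Omega)$ but not $\vy(\partial\Omega)$, then $B\subset\Oy$. In particular, $\Oy$ is open.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(B)$, the function $\psi\circ\vy\in W^{1,p}(\Omega)$ vanishes near $\partial\Omega$. By \eqref{eq:cov}, the chain rule and the Piola identity,
\[
\int_{\Oy}\nabla\psi\dxi=\int_\Omega\big((\nabla\psi)\circ\vy\big)\det\nabla\vy\dx=\int_\Omega(\cof\nabla\vy)\nabla(\psi\circ\vy)\dx=\bs 0.
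\]
Thus $\chi_{\Oy}$ is a.e.\ constant in $B$. The set $\Omega\cap\vy^{-1}(B)$ is open and nonempty, so \eqref{eq:cov} with $g=\chi_B$ shows that the constant is $1$. The open set $B\setminus\vy(\Ob)$ is therefore null, hence empty.
\end{proof}

\section{Static Setting}\label{sec:static}

\subsection{The mathematical model}

Fix an $\haus$-measurable set $\Gamma\subset\partial\Omega$ with $\haus(\Gamma)>0$ and a datum $\overline\vy\in C^0(\Gamma;\R^3)$. The admissible deformations and states are
\begin{align*}
\cY&\coloneqq\{\vy\in W^{1,p}(\Omega;\R^3):\ \det\nabla\vy>0\text{ a.e.},\ \vy\text{ is a.e.\ injective},\ \vy=\overline\vy\text{ on }\Gamma\},\\
\cQ&\coloneqq\{(\vy,\vm):\ \vy\in\cY,\ \vm\in W^{1,2}(\Oy;\Sph)\}.
\end{align*}
Any two elements of $\cY$ agree at some point of $\Gamma$. Applying Morrey's inequality to the difference with a fixed element, we get
\begin{equation}\label{eq:sup}
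\|\vy\|_{C^0(\Ob)}\le C(1+\|\nabla\vy\|_{L^p(\Omega)})\qquad\text{for all }\vy\in\cY.
\end{equation}

The density $W\colon\rtt_+\times\Sph\to[0,+\infty)$ is continuous and satisfies, for all $\vF\in\rtt_+$ and $\vla\in\Sph$,
\begin{align}
&\textbf{(coercivity)}&W(\vF,\vla)&\ge K|\vF|^p+\gamma(\det\vF),\label{eq:coer}\\
&\textbf{(polyconvexity)}&W(\vF,\vla)&=\widehat W(\vM(\vF),\vla).\label{eq:poly}
\end{align}
Here $K>0$, and $\gamma\ge0$ is a Borel function with $\gamma(h)\to+\infty$ as $h\to0^+$. For each $\vla$, the function $\widehat W(\cdot,\vla)$ is finite and convex on $\rtt\times\rtt\times(0,+\infty)$.\footnote{In \cite{BDK} the matrix arguments of $\widehat W$ are written as ranging over $\rtt_+$. That set is not convex, and we understand convexity on its convex hull $\rtt$, as in \cite{ball}.} No regularity of $\widehat W$ in $\vla$ is assumed.

The potential $\zeta_{\vm}$ belongs to $V^{1,2}(\R^3)\coloneqq\{\eta\in L^2_{\rm loc}(\R^3):\nabla\eta\in L^2(\R^3;\R^3)\}$ and satisfies
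\[
\int_{\R^3}(\nabla\zeta_{\vm}-\chi_{\Oy}\vm)\cdot\nabla\eta\dxi=0\qquad\text{for all }\eta\in V^{1,2}(\R^3).
\]
In other words, $\nabla\zeta_{\vm}$ is the orthogonal projection of $\chi_{\Oy}\vm$ onto the closed subspace of gradients in $L^2(\R^3;\R^3)$. Formula \eqref{eq:E} now defines $E\colon\cQ\to[0,+\infty]$.

\subsection{Compactness and existence of minimizers}

We prove the following result, which is \cite[Theorem~3.2]{BDK}.

\begin{theorem}[Existence of minimizers]\label{thm:min}
Let $p>3$ and $\cY\ne\emptyset$, and let $W$ be a continuous density satisfying \eqref{eq:coer}--\eqref{eq:poly}. Then $E$ attains its minimum on $\cQ$.
\end{theorem}

The substance of the theorem lies in the next statement, which corresponds to \cite[Proposition~3.4]{BDK}.

\begin{proposition}[Compactness]\label{prop:comp}
Let $\vq_n=(\vy_n,\vm_n)\in\cQ$ satisfy
\begin{equation}\label{eq:bound}
\sup_n\left\{\int_\Omega\big(|\nabla\vy_n|^p+\gamma(\det\nabla\vy_n)\big)\dx+\int_{\Oyn}|\nabla\vm_n|^2\dxi\right\}<+\infty.
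\end{equation}
Then there are a state $\vq=(\vy,\vm)\in\cQ$ and a subsequence along which, for all $1\le a<\infty$,
\begin{align}
\vy_n&\wk\vy&&\text{in }W^{1,p}(\Omega;\R^3),\label{eq:c1}\\
\chi_{\Oyn}\nabla\vm_n&\wk\chi_{\Oy}\nabla\vm&&\text{in }L^2(\R^3;\rtt),\label{eq:c2}\\
\chi_{\Oyn}\vm_n&\to\chi_{\Oy}\vm&&\text{in }L^a(\R^3;\R^3),\label{eq:c3}\\
\vm_n\circ\vy_n&\to\vm\circ\vy&&\text{in }L^a(\Omega;\R^3).\label{eq:c4}
\end{align}
\end{proposition}

\begin{proof}
Set $\vv_n\coloneqq\chi_{\Oyn}\vm_n$ and $\vG_n\coloneqq\chi_{\Oyn}\nabla\vm_n$. By \eqref{eq:sup} and \eqref{eq:bound}, along a subsequence,
\[
\vy_n\to\vy\ \text{ weakly in $W^{1,p}$ and uniformly on $\Ob$},\qquad \vv_n\wk\vv\ \text{ and }\ \vG_n\wk\vG\ \text{ in }L^2(\R^3).
\]
In particular, $\vy=\overline\vy$ on $\Gamma$, and $J_n\coloneqq\det\nabla\vy_n\wk J\coloneqq\det\nabla\vy$ in $L^1(\Omega)$. We proceed in three steps.

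\smallskip
\textbf{Step 1 (The Jacobian as a weight).} By \eqref{eq:bound}, Chebyshev's inequality and the blow-up of $\gamma$,
\begin{equation}\label{eq:omega}
\omega(\delta)\coloneqq\sup_n\leb(\{J_n<\delta\})\to0\qquad\text{as }\delta\to0^+.
\end{equation}
Measurable functions $f_n\colon\Omega\to[0,2]$ satisfy $\int_\Omega f_n\dx\le\delta^{-1}\int_\Omega f_nJ_n\dx+2\omega(\delta)$ for every $\delta>0$. Therefore
\begin{equation}\label{eq:weight}
\int_\Omega f_nJ_n\dx\to0\quad\Longrightarrow\quad\int_\Omega f_n\dx\to0.
\end{equation}
This applies to $f_n=\chi_{\{J\le0\}}$, because $0\le\int_{\{J\le0\}}J_n\dx\to\int_{\{J\le0\}}J\dx\le0$. Hence $J>0$ a.e.

\smallskip
\textbf{Step 2 (The limiting state).} By uniform convergence, every neighbourhood of $\vy(\Ob)$ contains $\Oyn$ for large $n$. Since $\vy(\Ob)$ is compact and $\vy(\Ob)\setminus\Oy$ is null, it follows that $\vv$ and $\vG$ vanish a.e.\ outside $\Oy$, and that $\limsup_n\leb(\Oyn)\le\leb(\Oy)$.

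Let $\vxi=\vy(\vx)\in\Oy$, and let $B$ be the open ball with centre $\vxi$ and radius $r\coloneqq\frac12\dist(\vxi,\vy(\partial\Omega))>0$. Once $\|\vy_n-\vy\|_{C^0(\Ob)}<r$, this ball contains $\vy_n(\vx)$ and misses $\vy_n(\partial\Omega)$, so $B\subset\Oyn$ by Lemma~\ref{lem:ball}. Thus $\vv_n\wk\vv$ in $W^{1,2}(B;\R^3)$ and $\nabla\vv=\vG$ in $B$. By Rellich's theorem, $|\vv|=1$ a.e.\ in $B$. Countably many such balls cover $\Oy$, so $|\vv|=\chi_{\Oy}$ a.e.

By \eqref{eq:CN}, we have $\leb(\Oyn)=\int_\Omega J_n\dx\to\int_\Omega J\dx$. Consequently,
\begin{equation}\label{eq:chain}
\leb(\Oy)=\|\vv\|_{L^2}^2\le\lim_{n\to\infty}\|\vv_n\|_{L^2}^2=\int_\Omega J\dx=\lim_{n\to\infty}\leb(\Oyn)\le\leb(\Oy),
\end{equation}
and equality holds throughout. By \eqref{eq:CN} again, $\vy\in\cY$. Hence $\Oy$ is open, and $\vm\coloneqq\vv|_{\Oy}$ belongs to $W^{1,2}(\Oy;\Sph)$ with gradient $\vG$. This proves $\vq\in\cQ$ and \eqref{eq:c2}. The norms converge in \eqref{eq:chain}, so $\vv_n\to\vv$ strongly in $L^2$. These functions are bounded by $1$ and supported in a fixed ball, whence \eqref{eq:c3}.

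\smallskip
\textbf{Step 3 (The compositions).} Set $f_n\coloneqq|\vm_n\circ\vy_n-\vm\circ\vy|\le2$. For $\vphi\in C_c(\R^3;\R^3)$, we have
\[
f_n\le|\vv_n-\vphi|\circ\vy_n+|\vphi\circ\vy_n-\vphi\circ\vy|+|\vphi-\vv|\circ\vy\qquad\text{a.e.\ in }\Omega.
\]
Multiply by $J_n$, integrate, and apply \eqref{eq:cov} to the first term:
\[
\int_\Omega f_nJ_n\dx\le\|\vv_n-\vphi\|_{L^1(\R^3)}+\|\vphi\circ\vy_n-\vphi\circ\vy\|_{C^0(\Ob)}\int_\Omega J_n\dx+\int_\Omega\big(|\vphi-\vv|\circ\vy\big)J_n\dx.
\]
On the right, the first term tends to $\|\vv-\vphi\|_{L^1(\R^3)}$ by \eqref{eq:c3}. The second tends to zero because $\vphi$ is uniformly continuous. In the third, $J_n$ is tested against a fixed bounded function, so by \eqref{eq:cov} the limit is
\[
\int_\Omega\big(|\vphi-\vv|\circ\vy\big)J\dx=\int_{\Oy}|\vphi-\vv|\dxi.
\]
Thus $\limsup_n\int_\Omega f_nJ_n\dx\le2\|\vv-\vphi\|_{L^1(\R^3)}$, which is \eqref{eq:intro-key}. As $C_c$ is dense in $L^1$, we get $\int_\Omega f_nJ_n\dx\to0$. Now \eqref{eq:weight} gives $f_n\to0$ in $L^1(\Omega)$, and \eqref{eq:c4} follows since $f_n\le2$.
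\end{proof}

What remains is standard. We include the argument for completeness.

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
If $\vq_n,\vq\in\cQ$ satisfy \eqref{eq:bound}--\eqref{eq:c4}, then $E(\vq)\le\liminf_nE(\vq_n)$.
\end{lemma}

\begin{proof}
The exchange energy is lower semicontinuous by \eqref{eq:c2}. The magnetostatic energy converges by \eqref{eq:c3}, since orthogonal projections are continuous. For the elastic energy, set
\[
\vu\coloneqq\vm\circ\vy,\qquad w_n\coloneqq W(\nabla\vy_n,\vm_n\circ\vy_n),\qquad r_n\coloneqq W(\nabla\vy_n,\vu)-w_n.
\]
By \eqref{eq:bound} and \eqref{eq:omega}, outside a set of measure at most $C\delta^p+\omega(\delta)$, the gradient $\nabla\vy_n$ lies in the compact set $A_\delta\coloneqq\{\vF:|\vF|\le1/\delta,\ \det\vF\ge\delta\}$. As $W$ is uniformly continuous on $A_\delta\times\Sph$ for each $\delta>0$, \eqref{eq:c4} implies that $r_n\to0$ in measure.

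Pass to a subsequence along which $\int_\Omega w_n\dx$ tends to its lower limit and $r_n\to0$ a.e. By Mazur's lemma, there are finite convex combinations $\vM_n=\sum_{k\ge n}\theta_{nk}\vM(\nabla\vy_k)$ converging a.e.\ to $\vM(\nabla\vy)$. A finite convex function on an open convex set is continuous. Hence, at almost every point of $\Omega$,
\[
W(\nabla\vy,\vu)=\lim_{n\to\infty}\widehat W(\vM_n,\vu)\le\liminf_{n\to\infty}\sum_{k\ge n}\theta_{nk}(w_k+r_k)=\liminf_{n\to\infty}\sum_{k\ge n}\theta_{nk}w_k.
\]
Fatou's lemma gives $\int_\Omega W(\nabla\vy,\vu)\dx\le\lim_n\int_\Omega w_n\dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Constant magnetizations are admissible, so $\cQ\neq\emptyset$. If $E\equiv+\infty$, every state is a minimizer. Otherwise, take a minimizing sequence with bounded energy. It satisfies \eqref{eq:bound} by \eqref{eq:coer}. The state given by Proposition~\ref{prop:comp} is a minimizer by Lemma~\ref{lem:lsc}.
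\end{proof}

\section{Quasistatic Setting}\label{sec:quasi}

\subsection{General setting}

Let $T>0$, let $\Sigma\subset\partial\Omega\setminus\Gamma$ be $\haus$-measurable, and set $p'\coloneqq p/(p-1)$. A body force, a surface force and an external magnetic field
\begin{equation}\label{eq:loads}
\bs f\in C^1([0,T];L^{p'}(\Omega;\R^3)),\quad\bs g\in C^1([0,T];L^{p'}(\Sigma;\R^3)),\quad\bs h\in C^1([0,T];L^2(\R^3;\R^3))
\end{equation}
act on a state $\vq=(\vy,\vm)$ through the functional
\[
\cL(t,\vq)\coloneqq\int_\Omega\bs f(t)\cdot\vy\dx+\int_\Sigma\bs g(t)\cdot\vy\dd\haus+\int_{\Oy}\bs h(t)\cdot\vm\dxi.
\]
Both $\cL(t,\cdot)$ and $\partial_t\cL(t,\cdot)$ are continuous under the convergences \eqref{eq:c1} and \eqref{eq:c3}. By \eqref{eq:CN}, we have $\|\vm\|_{L^2(\Oy)}^2=\leb(\Oy)\le C\|\nabla\vy\|_{L^p}^3$. Together with \eqref{eq:sup}, \eqref{eq:coer} and Young's inequality, this gives
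\begin{equation}\label{eq:load-bound}
|\cL(t,\vq)|+|\partial_t\cL(t,\vq)|\le C\big(1+\|\nabla\vy\|_{L^p}^{3/2}\big)\le\tfrac12E(\vq)+C.
\end{equation}

The Lagrangian magnetization and the dissipation distance are
\[
\cZ(\vq)\coloneqq(\adj\nabla\vy)\,\vm\circ\vy,\qquad\cD(\vq,\widehat\vq)\coloneqq\|\cZ(\vq)-\cZ(\widehat\vq)\|_{L^1(\Omega)}.
\]
For a curve $\vq\colon[0,T]\to\cQ$, we denote by $\Var_\cD(\vq;[0,t])$ the supremum of $\sum_i\cD(\vq(s_{i-1}),\vq(s_i))$ over all partitions $0=s_0<\dots<s_k=t$.

\begin{remark}[Incremental problem]
By \eqref{eq:c4} and the weak continuity of minors, $\cZ(\vq_n)\wk\cZ(\vq)$ in $L^1$ along the subsequence of Proposition~\ref{prop:comp}. In view of \eqref{eq:load-bound}, the proof of Theorem~\ref{thm:min} therefore applies to $E-\cL(t,\cdot)+\cD(\widehat\vq,\cdot)$ for any $t$ and $\widehat\vq$. This recovers the solvability of the incremental problem without regularization \cite[Proposition~4.3]{BDK}.
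\end{remark}

\subsection{Regularized setting}

The regularized model of \cite{BDK} has state space
\[
\tQ\coloneqq\{(\vy,\vm)\in\cQ:\ \cof\nabla\vy\in BV(\Omega;\rtt)\}
\]
and energies
\[
\tE(\vq)\coloneqq E(\vq)+|D(\cof\nabla\vy)|(\Omega),\qquad\tcE(t,\vq)\coloneqq\tE(\vq)-\cL(t,\vq).
\]
We write $\partial_t\tcE\coloneqq-\partial_t\cL$. The next result is \cite[Theorem~4.6]{BDK}.

\begin{theorem}[Existence of energetic solutions]\label{thm:evol}
Let $p>3$, let $W$ be a continuous density satisfying \eqref{eq:coer}--\eqref{eq:poly}, and assume \eqref{eq:loads}. Let $\vq^0\in\tQ$ satisfy
\begin{equation}\label{eq:S0}
\tcE(0,\vq^0)\le\tcE(0,\widehat\vq)+\cD(\vq^0,\widehat\vq)\qquad\text{for all }\widehat\vq\in\tQ.
\end{equation}
Then there is $\vq\colon[0,T]\to\tQ$ with $\vq(0)=\vq^0$ such that, for every $t\in[0,T]$,
\begin{gather}
\tcE(t,\vq(t))\le\tcE(t,\widehat\vq)+\cD(\vq(t),\widehat\vq)\qquad\text{for all }\widehat\vq\in\tQ,\label{eq:S}\\
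\tcE(t,\vq(t))+\Var_\cD(\vq;[0,t])=\tcE(0,\vq^0)+\int_0^t\partial_t\tcE(\tau,\vq(\tau))\dd\tau.\label{eq:EB}
\end{gather}
\end{theorem}

The regularization serves only to make $\cZ$ converge strongly.

\begin{lemma}[Compactness for the regularized energy]\label{lem:reg}
Every sequence $(\vq_n)\subset\tQ$ with $\sup_n\tE(\vq_n)<+\infty$ has a subsequence that converges to some $\vq\in\tQ$ in the sense of \eqref{eq:c1}--\eqref{eq:c4} and satisfies
\[
\tE(\vq)\le\liminf_{n\to\infty}\tE(\vq_n),\qquad\cZ(\vq_n)\to\cZ(\vq)\ \text{ in }L^1(\Omega;\R^3).
\]
\end{lemma}

\begin{proof}
Take the subsequence given by Proposition~\ref{prop:comp}. The cofactors are bounded in $BV$, hence precompact in $L^1$, and their weak limit is $\cof\nabla\vy$. So they converge in $L^1$. Lemma~\ref{lem:lsc} and the lower semicontinuity of the total variation give $\vq\in\tQ$ and the inequality. Finally,
\[
|\cZ(\vq_n)-\cZ(\vq)|\le|\cof\nabla\vy_n-\cof\nabla\vy|+|\cof\nabla\vy|\,|\vm_n\circ\vy_n-\vm\circ\vy|,
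\]
and the last term tends to zero in $L^1$ by \eqref{eq:c4} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evol}]
If $\tE(\vq^0)=+\infty$, then \eqref{eq:S0} forces $\tE\equiv+\infty$ and the constant curve is a solution. We therefore assume $\tE(\vq^0)<+\infty$.

\smallskip
\textbf{Step 1 (Time discretization).} Fix $n$ and set $t_i\coloneqq iT/n$. For $i=1,\dots,n$, let $\vq^i$ minimize $\tcE(t_i,\cdot)+\cD(\vq^{i-1},\cdot)$ on $\tQ$. Minimizers exist and have finite energy, by \eqref{eq:load-bound} and Lemma~\ref{lem:reg}. For $t\in[0,T]$ and $i=\lfloor nt/T\rfloor$, define
\[
\tau_n(t)\coloneqq t_i,\qquad\vq_n(t)\coloneqq\vq^i,\qquad V_n(t)\coloneqq\sum_{j=1}^i\cD(\vq^{j-1},\vq^j),\qquad\vartheta_n(t)\coloneqq\partial_t\tcE(t,\vq^i).
\]
Minimality and the triangle inequality, or \eqref{eq:S0} if $i=0$, give
\begin{equation}\label{eq:Sn}
\tcE(\tau_n(t),\vq_n(t))\le\tcE(\tau_n(t),\widehat\vq)+\cD(\vq_n(t),\widehat\vq)\qquad\text{for all }\widehat\vq\in\tQ.
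\end{equation}
The function $t\mapsto\tcE(t,\vq_n(t))+V_n(t)$ has derivative $\vartheta_n$ between the nodes. Its jump at $t_i$ is nonpositive, because $\vq^{i-1}$ competes with $\vq^i$. Hence
\begin{equation}\label{eq:En}
\tcE(t,\vq_n(t))+V_n(t)\le\tcE(0,\vq^0)+\int_0^t\vartheta_n\dd\tau\qquad\text{for all }t\in[0,T].
\end{equation}
By \eqref{eq:load-bound}, this implies $\tE(\vq_n(t))+2V_n(t)\le C+\int_0^t\tE(\vq_n(\tau))\dd\tau$. Gronwall's lemma then bounds $\tE(\vq_n(t))$ and $V_n(t)$ by a constant $C_0$ independent of $n$ and $t$. Set $\cS\coloneqq\{\tE\le C_0\}$. By \eqref{eq:load-bound}, there is $L>0$ with $|\partial_t\tcE|\le L$ on $[0,T]\times\cS$.

\smallskip
\textbf{Step 2 (The limiting curve).} The maps $\vz_n\coloneqq\cZ\circ\vq_n$ take values in $\cZ(\cS)$, which is compact in $L^1$ by Lemma~\ref{lem:reg}. Moreover,
\begin{equation}\label{eq:zV}
\|\vz_n(t)-\vz_n(s)\|_{L^1}\le|V_n(t)-V_n(s)|.
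\end{equation}
By Helly's theorem for monotone functions, $V_n\to V$ pointwise along a subsequence. By a diagonal argument, we may also assume that $\vz_n(s)$ converges for all $s$ in a countable dense set $I\subset[0,T]$ containing the discontinuities of $V$. For $t\notin I$, \eqref{eq:zV} gives
\[
\limsup_{n,k\to\infty}\|\vz_n(t)-\vz_k(t)\|_{L^1}\le2\inf_{s\in I}|V(t)-V(s)|=0.
\]
So $\vz_n(t)$ has a limit $\vz(t)$ for every $t$. Along this subsequence, define the bounded Borel function $\vartheta\coloneqq\limsup_n\vartheta_n$.

For each $t$, choose a further subsequence, depending on $t$, along which $\vartheta_n(t)\to\vartheta(t)$ and $\vq_n(t)$ converges as in Lemma~\ref{lem:reg}. Call the limit $\vq(t)\in\cS$. Then
\[
\vq(0)=\vq^0,\qquad\cZ(\vq(t))=\vz(t),\qquad\partial_t\tcE(t,\vq(t))=\vartheta(t).
\]
Passing to the limit in \eqref{eq:zV}, we also get $\Var_\cD(\vq;[0,t])\le V(t)$.

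\smallskip
\textbf{Step 3 (Stability and upper energy estimate).} Fix $t$ and let $n\to\infty$ along the subsequence chosen for $t$. The left-hand side of \eqref{eq:Sn} differs from $\tcE(t,\vq_n(t))$ by at most $LT/n$, so Lemma~\ref{lem:reg} yields \eqref{eq:S}. Denote by $e(t)$ the left-hand side of \eqref{eq:EB}. From \eqref{eq:En}, Lemma~\ref{lem:reg} and Fatou's lemma, we obtain
\[
e(t)\le e(0)+\limsup_{n\to\infty}\int_0^t\vartheta_n\dd\tau\le e(0)+\int_0^t\vartheta\dd\tau.
\]

\smallskip
\textbf{Step 4 (Lower energy estimate).} Let $s<t$. Using \eqref{eq:S} at time $s$ with $\widehat\vq=\vq(t)$, we find
\begin{equation}\label{eq:lower}
\begin{split}
e(t)-e(s)&\ge\tcE(t,\vq(t))-\tcE(s,\vq(s))+\cD(\vq(s),\vq(t))\\
&\ge\tcE(t,\vq(t))-\tcE(s,\vq(t)).
\end{split}
\end{equation}
The last expression is at least $-L(t-s)$, so $t\mapsto e(t)+Lt$ is nondecreasing. By Lebesgue's theorem on monotone functions, $e$ is differentiable a.e.\ and $e(t)-e(0)\ge\int_0^te'\dd\tau$ for every $t$. Dividing \eqref{eq:lower} by $t-s$ and letting $s\to t^-$ gives $e'(t)\ge\partial_t\tcE(t,\vq(t))=\vartheta(t)$ for a.e.\ $t$. Hence $e(t)\ge e(0)+\int_0^t\vartheta\dd\tau$ for every $t$. With Step~3, this proves \eqref{eq:EB}.
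\end{proof}

\end{document}
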